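\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref,enumitem}
\setlist{nosep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\newcommand{\bE}{{\mathbb{E}}}
\newcommand{\bN}{{\mathbb{N}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\hrho}{{\hat{\rho}}}
\newcommand{\eps}{{\varepsilon}}

\title{Equidistribution for nonuniformly expanding dynamical systems
by a stopping rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let \(T\) be a nonuniformly expanding map and \(v\) a bounded observable.
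  Korepanov proved that the Birkhoff sums of \(v\), started from any two
  measures in a large class, can be coupled so that they stay a bounded
  distance apart. He also obtained polynomial and (stretched) exponential
  tail estimates for this distance.

  We give a short self-contained proof, with the same hypotheses, the same
  estimates and the same dependence of constants on parameters.
  We solve one linear equation \(h = \phi + P(h-1)\), where \(P\) is the
  transfer operator of the induced map and \(\phi\) is the initial density.
  Then we follow an orbit, stopping at each point \(y\) with probability
  \(1/h(y)\). The point where we stop is distributed exactly according to
  the invariant measure of the induced map.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let \(T \colon M \to M\) be a nonuniformly expanding map in the sense of
Young~\cite{Y99}, and let \(v \colon M \to \bR^p\) be bounded.
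Once the initial point is drawn from a probability measure \(\rho\),
the sums \(v_n = \sum_{k=0}^{n-1} v \circ T^k\) form a random process,
written \((v_n, \rho)\). Three common choices of \(\rho\) are a reference
measure such as Lebesgue, the \(T\)-invariant measure, and the measure
\(\mu\) preserved by an induced map \(F\).

Korepanov~\cite{K17} showed that for two \emph{forward regular} measures,
the corresponding processes can be realized together so that
their difference is almost surely bounded in \(n\). Moreover, the bound
has tails of the same type as the return times.
This completed the proof by Melbourne and Nicol~\cite{MN05,MN09}
of the almost sure invariance principle (ASIP) for the \(T\)-invariant measure.

The proof in~\cite{K17} splits a measure recursively into pieces indexed by
all finite words in the alphabet of branches of \(F\).
Each piece is mapped onto a multiple of \(\mu\) by a suitable iterate.
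The recursion rests on a cone estimate from~\cite{KKM19}.
The tails are obtained from the conditional laws of the letters of a random word
and, in the exponential case, from a second result of~\cite{KKM19}.
The construction is then carried out measurably over a family of measures.

We replace this construction by a single formula.
Let \(P\) be the transfer operator of \(F\) with respect to \(\mu\),
and let \(y\) be a random point with density \(\phi\).
Suppose that a bounded function \(h \geq 1\) satisfies
\begin{equation}
  \label{eq:poisson}
  h = \phi + P(h-1).
\end{equation}
Follow the orbit \(y, Fy, F^2y, \ldots\), and at time \(n\) stop with probability
\(1/h(F^n y)\). Think of \(h\) as the density of all visits.
The visits at which we stop then have density \(1\), and those at which
we continue have density \(h-1\). Equation~\eqref{eq:poisson} says that every
visit is either the first one or the continuation of an earlier one.
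So the stopping point should have law \(\mu\), and
Lemma~\ref{lem:stop} verifies this in a few lines.

Since \(h\) is bounded, the number of steps has a geometric tail uniformly
in \(y\), which makes the moment estimates elementary.
Since \eqref{eq:poisson} is linear, one function \(h\) serves a whole family
of measures. We solve \eqref{eq:poisson} by a geometric series, whose
convergence we prove directly. Beyond the setup needed to state the theorems,
the only outside fact used is the existence of conditional distributions on
Polish spaces.

\begin{remark}
  Besides~\cite{K17}, the closest results on coupling of orbits are these:
  \begin{itemize}
    \item Zweim\"uller~\cite{Z09} constructed \emph{regenerative partitions of
      unity}, which correspond to the decomposition in~\cite{K17}.
    \item Gou\"ezel~\cite{G20} coupled any two absolutely continuous probability
      measures along the orbits of an ergodic nonsingular map.
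      This is more general, but gives no tail estimates.
    \item In probability theory such couplings are called
      \emph{shift-couplings}, see Aldous and Thorisson~\cite{AT93}.
  \end{itemize}
\end{remark}

\begin{remark}
  Both of our tools have precedents.
  \begin{itemize}
    \item For finite Markov chains, the stopping rule is the \emph{local rule}
      of Lov\'asz and Winkler~\cite{LW95}, and \eqref{eq:poisson} is
      Pitman's identity for occupation measures~\cite{P77}.
      D\"oring, Gonon, Pr\"omel and Reichmann~\cite{DGPR19} use a Poisson equation
      of this kind to construct Skorokhod embeddings for L\'evy processes.
    \item The exponential convergence in Lemma~\ref{lem:mix} is classical;
      see~\cite{Z04,KKM19} for explicit constants.
      We prove it by changing the metric so that \(P\) becomes a contraction,
      an idea found in Hairer and Mattingly~\cite{HM08}, in
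      Eberle~\cite{E16} and, for expanding maps, in Kloeckner, Lopes and
      Stadlbauer~\cite{KLS15}.
  \end{itemize}
  Our contribution is the observation that the local rule, run along
  deterministic orbits, gives the full quantitative result of~\cite{K17}.
  The polynomial estimates in Proposition~\ref{prop:tails} and the passage from
  Theorem~\ref{thm:orbits} to Theorem~\ref{thm:sums} follow~\cite{K17}.
\end{remark}

\begin{remark}
  The decomposition in~\cite{K17} also makes the stopping point independent of
  the stopping time. The theorems do not need this property, and our rule
  is not designed to provide it. In particular, we do not replace the
  decomposition in its later use in~\cite{K18}.
\end{remark}

Section~\ref{sec:setup} fixes the setting and states the two theorems.
Section~\ref{sec:app} recalls how they apply to the ASIP.
The theorems are proved in Section~\ref{sec:proofs}.

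\section{Abstract setup and results}
\label{sec:setup}

\subsection{Nonuniformly expanding maps}

The setting is that of~\cite[Section~2]{K17}.
Write \(\bN = \{1,2,\ldots\}\) and \(\bN_0 = \{0,1,\ldots\}\).

Let \(T\) be a nonsingular map of a metric space \((M,d)\) carrying a Borel
probability measure \(m\). We are given a bounded set \(Y \subset M\) of positive
measure, a finite or countable partition \(\alpha\) of \(Y\) (mod \(0\)) into sets
of positive measure, and an integrable \emph{return time}
\(\tau \colon Y \to \bN\), constant on each \(a \in \alpha\).
The \emph{induced map} \(Fy = T^{\tau(y)} y\) is assumed to send each
\(a \in \alpha\) bijectively (mod \(0\)) onto \(Y\).
For some \(\lambda > 1\), \(\hat K \geq 0\), \(\eta \in (0,1]\), and all
\(x,y\) in a common element of \(\alpha\), we assume
\[
  d(Fx,Fy) \geq \lambda d(x,y),
  \qquad
  |\log \zeta_m(x) - \log \zeta_m(y)| \leq \hat K d(Fx,Fy)^\eta ,
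\]
where \(\zeta_m = dm/(dm \circ F)\). As in~\cite{K17}, we pass to a multiple of
the metric \(d^\eta\), so that \(\eta = 1\) and \(\diam Y \leq 1\).

The map \(F\) preserves a unique probability measure \(\mu\) equivalent to
\(m|_Y\), and \(\zeta = d\mu/(d\mu \circ F)\) satisfies
\begin{equation}
  \label{eq:dist}
  |\log \zeta(x) - \log \zeta(y)| \leq K d(Fx,Fy)
  \qquad \text{for } x,y \in a, \ a \in \alpha ,
\end{equation}
with \(K\) a continuous function of \(\lambda\) and \(\hat K\)
\cite[Propositions~2.3 and~2.5]{KKM19}.
The theorems are stated in terms of this \(\mu\) and this \(K\).

\subsection{Coupling of processes}

Fix \(R > K\lambda/(\lambda-1)\). (This constant is called \(R'\) in~\cite{K17}.)

\begin{definition}
  A probability measure on \(Y\) is \emph{regular} if it has a density
  \(\phi\) with respect to \(\mu\) such that
  \(|\log \phi(x) - \log \phi(y)| \leq R\, d(x,y)\) for all \(x,y \in Y\).

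  A probability measure \(\rho\) on \(M\) is \emph{forward regular}, with
  \emph{jump function} \(r\), if \(\rho = \int_E \rho_z \, d\varkappa(z)\), where
  \((E,\varkappa)\) is a probability space, \(\{\rho_z\}\) is a measurable
  family of probability measures, \(r \colon E \to \bN_0\) is measurable, and
  every \(T_*^{r(z)} \rho_z\) is regular.
\end{definition}

We consider three \emph{tail bounds} for a random variable \(W \geq 0\),
with parameters \(C, A > 0\), \(\beta > 1\) and \(\gamma \in (0,1]\):
\begin{enumerate}[label=(\alph*)]
  \item weak polynomial: \(\bP(W \geq u) \leq C u^{-\beta}\) for all \(u > 0\);
  \item strong polynomial: \(\bE\, W^\beta \leq C\);
  \item (stretched) exponential:
    \(\bP(W \geq u) \leq C e^{-A u^\gamma}\) for all \(u > 0\).
\end{enumerate}
For integer valued \(W\), it is enough to have (a) or (c) for \(u \in \bN\).
We regard \(\tau\) and \(r\) as random variables on \((Y,\mu)\) and
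\((E,\varkappa)\).

For \(x,y \in M\), let
\[
  s(x,y) = \inf \bigl\{ \max\{k,n\} : k,n \geq 0, \ T^k x = T^n y \bigr\}.
\]
As in~\cite{K17}, we take \(s\) to be measurable. This is automatic for separable
\(M\), and is needed only to state the next theorem.
The following two results are Theorems~2.3 and~2.5 of~\cite{K17}.

\begin{theorem}
  \label{thm:orbits}
  For every forward regular \(\rho\) there is a coupling \(\hrho\) of
  \(\rho\) and \(\mu\) under which \(s < \infty\) almost surely.

  If \(\tau\) and \(r\) both satisfy one of the bounds (a), (b), (c), with
  constants \(C_0, A_0\) in place of \(C, A\), then under \(\hrho\) the function
  \(s\) satisfies the same bound with the same \(\beta\) or \(\gamma\).
  Its constants depend only, and continuously, on \(\lambda\), \(K\), \(R\)
  and the parameters of the assumed bound.
\end{theorem}

\begin{theorem}
  \label{thm:sums}
  Let \(v \colon M \to \bR^p\) be bounded and measurable, and let
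  \(\rho_1, \rho_2\) be forward regular with jump functions \(r_1, r_2\).
  There are copies \(X^1, X^2\) of the processes \((v_n,\rho_1)\),
  \((v_n,\rho_2)\) on a common probability space such that
  \[
    Z = \sup_{n \geq 0} |X^1_n - X^2_n| < \infty
    \qquad \text{almost surely}.
  \]
  If \(\tau\), \(r_1\) and \(r_2\) all satisfy one of the bounds (a), (b), (c),
  then so does \(Z\), with the same \(\beta\) or \(\gamma\).
  Its constants depend only, and continuously, on \(\lambda\), \(K\), \(R\),
  \(|v|_\infty\) and the parameters of the assumed bound.
\end{theorem}

\begin{remark}
  \label{rmk:sum}
  If \(W_1, W_2\) satisfy one of the tail bounds and
  \(0 \leq W \leq c(W_1+W_2)\) with \(c > 0\), then \(W\) satisfies it too,
  with constants depending continuously on \(c\) and the original parameters.
  Indeed, \(\bP(W \geq u) \leq \sum_j \bP(W_j \geq u/(2c))\) and
  \(W^\beta \leq (2c)^\beta (W_1^\beta + W_2^\beta)\).
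\end{remark}

\section{Application to the almost sure invariance principle}
\label{sec:app}

We recall the main application from~\cite{K17}.
A process \(X_n\) satisfies the ASIP with rate \(\eps \in (0,1/2)\) if it can be
coupled with a Brownian motion \(B\) so that \(X_n = B_n + o(n^\eps)\)
almost surely. Let \(\mu_a = \mu(\,\cdot \mid a)\) and
\(\bar\tau = \int \tau \, d\mu\). The \(T\)-invariant probability measure
associated with \(\mu\) is
\[
  \rho = \bar\tau^{-1} \sum_{a \in \alpha} \sum_{\ell=0}^{\tau(a)-1}
  \mu(a) \, T_*^\ell \mu_a .
\]

\begin{corollary}
  For bounded \(v\), the ASIP with a given rate holds for \((v_n,\rho)\) if and only
  if it holds for \((v_n,\mu)\).
\end{corollary}

\begin{proof}
  By~\eqref{eq:dist}, each \(F_*\mu_a\) is regular. So \(\rho\) is forward regular
  with \(r(a,\ell) = \tau(a)-\ell\), while \(\mu\) is forward regular with \(r=0\).
  Use Lemma~\ref{lem:join} to join the coupling of Theorem~\ref{thm:sums} to the
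  coupling of either process with \(B\). The error changes by \(O(1)\).
\end{proof}

\section{Proof of Theorems~\ref{thm:orbits} and~\ref{thm:sums}}
\label{sec:proofs}

\subsection{Outline of the proof}

Given \(x\) with law \(\rho\), we find a random integer \(S\) such that
\(T^S x\) has law \(\mu\).
\begin{enumerate}[label=(\roman*)]
  \item Regular densities converge to \(1\) exponentially fast under \(P\)
    (Subsection~\ref{sec:mix}).
  \item Summing the errors solves~\eqref{eq:poisson} and gives the stopping rule
    (Subsection~\ref{sec:stop}).
  \item The time spent before stopping inherits the tail bounds of \(\tau\)
    (Subsection~\ref{sec:tails}).
\end{enumerate}
We take \(S\) to be the jump \(r\) plus this time.

\subsection{Contraction}
\label{sec:mix}

Write \(y_a\) for the \(F\)-preimage of \(y\) in \(a\). The transfer operator
\[
  (Pf)(y) = \sum_{a \in \alpha} \zeta(y_a) f(y_a)
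\]
sends the density of a measure \(\nu\) to the density of \(F_*\nu\).
All densities are taken with respect to \(\mu\), which is invariant,
so \(P1 = 1\). After discarding a null set, we may assume that every \(y_a\)
is defined and that \(\sum_a \zeta(y_a) = 1\) for every \(y\).
For densities, \(|\cdot|_\infty\) denotes the norm in \(L^\infty(\mu)\).

The choice of \(R\) means that \(\delta = R - K - R/\lambda\) is positive.
Put \(\theta = 1 - \delta e^{-R}/R \in (0,1)\).

\begin{lemma}
  \label{lem:mix}
  If \(\nu\) is regular, then for all \(n \geq 0\) and measurable \(B \subset Y\),
  \begin{equation}
    \label{eq:mix}
    |F^n_* \nu(B) - \mu(B)| \leq e^R \theta^n \mu(B).
  \end{equation}
\end{lemma}

\begin{proof}
  We show that \([Pf] \leq \theta [f]\) for the seminorm
  \[
    [f] = \sup_{x \neq y} \frac{|f(x) - f(y)|}{1 - e^{-R d(x,y)}} .
  \]
  Suppose that \([f] \leq 1\). Then \(f\) oscillates by at most \(1\), so after
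  adding a constant we have \(0 \leq f \leq 1\).
  Fix \(x,y \in Y\), and put \(u = d(x,y) \leq 1\) and \(c = e^{-Ku}\).
  Distortion gives \(\zeta(x_a) \geq c\,\zeta(y_a)\), and expansion gives
  \(f(x_a) \leq f(y_a) + 1 - e^{-Ru/\lambda}\). Therefore
  \begin{align*}
    Pf(x)
    &= \sum_a \bigl(\zeta(x_a) - c\,\zeta(y_a)\bigr) f(x_a)
      + c \sum_a \zeta(y_a) f(x_a) \\
    &\leq (1-c) + c \bigl( Pf(y) + 1 - e^{-Ru/\lambda} \bigr)
    \;\leq\; Pf(y) + 1 - e^{-(R-\delta)u} .
  \end{align*}
  The last term satisfies \(1 - e^{-(R-\delta)u} \leq \theta (1 - e^{-Ru})\), because
  \[
    e^{-(R-\delta)u} - e^{-Ru} \geq \delta u\, e^{-R}
    = (1-\theta) R u \geq (1-\theta)(1 - e^{-Ru}).
  \]
  Hence \([Pf] \leq \theta\), as claimed.

  Let \(\phi\) be the density of \(\nu\). Integrating \(\phi(x) \leq e^R \phi(y)\)
  over \(y\) gives \(\phi \leq e^R\). Since
  \(\phi(x) - \phi(y) \leq \phi(x) (1 - e^{-R d(x,y)})\), we get \([\phi] \leq e^R\).
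  So \(P^n \phi\) oscillates by at most \(e^R \theta^n\).
  Its mean is \(1\), and \eqref{eq:mix} follows.
\end{proof}

\subsection{Stopping rule}
\label{sec:stop}

\begin{lemma}
  \label{lem:stop}
  Let \(y\) be a random point of \(Y\) with density \(\phi\), where
  \(\sum_{n \geq 0} |P^n \phi - 1|_\infty \leq L < \infty\).
  Put \(H = 1+2L\) and \(q = 1 - 1/H\).
  On an extension of the probability space there is a random
  \(N \in \bN_0\) such that \(F^N y\) has law \(\mu\) and,
  for all \(n \geq 0\) and measurable \(B \subset Y\),
  \begin{equation}
    \label{eq:geom}
    \bP(N \geq n, \ y \in B) \leq H q^n \mu(B).
  \end{equation}
\end{lemma}

\begin{proof}
  Define
  \[
    h = 1 + L + \sum_{n \geq 0} (P^n \phi - 1).
  \]
  Then \(P(h-1) = h - \phi\), and we may choose a version of \(h\) with
  \(1 \leq h \leq H\) everywhere.
  Take independent uniform random variables \(U_0, U_1, \ldots\) in \([0,1]\),
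  independent of the original probability space, and let
  \[
    N = \min \bigl\{ n \geq 0 : U_n \leq 1/h(F^n y) \bigr\}.
  \]
  If \(N \geq n\), then \(U_0, \ldots, U_{n-1}\) all exceed \(1/H\).
  The latter event has probability \(q^n\) and is independent of \(y\).
  As \(\phi \leq H\), this proves \eqref{eq:geom}, and \(N < \infty\) almost surely.

  Let \(Qf = P\bigl((1-1/h) f\bigr)\). Then \(Qh = h - \phi\) and
  \(|Qf|_\infty \leq q |f|_\infty\).
  Let \(\phi_n\) be the density of the measure
  \(\bP(N \geq n, \ F^n y \in \cdot\,)\), so that \(\phi_0 = \phi\).
  Since \(U_n\) is independent of \((y, U_0, \ldots, U_{n-1})\), the part of this
  measure with \(N = n\) has density \(\phi_n/h\), and the part with \(N > n\) has
  density \((1-1/h)\phi_n\). Pushing the second part forward by \(F\) gives
  \(\phi_{n+1} = Q\phi_n\). Hence
  \[
    \phi_n = Q^n \phi = Q^n h - Q^{n+1} h,
    \qquad \text{so} \qquad
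    \sum_{n \geq 0} \phi_n = h .
  \]
  The density of \(F^N y\) is therefore \(\sum_{n \geq 0} \phi_n/h = 1\).
\end{proof}

\subsection{Polynomial and exponential tails}
\label{sec:tails}

Let \(\tau_n = \sum_{k=0}^{n-1} \tau \circ F^k\), so that
\(F^n y = T^{\tau_n(y)} y\).

\begin{proposition}
  \label{prop:tails}
  Let \(y\) and \(N\) be as in Lemma~\ref{lem:stop}, and put \(t = \tau_N(y)\).
  If \(\tau\) satisfies (a), (b) or (c) with constants \(C_0, A_0\), then \(t\)
  satisfies the same bound, with constants depending continuously on
  \(H\), \(K\) and the parameters of the bound for \(\tau\).
\end{proposition}

\begin{proof}
  Summing over the values of \(N\) and using \eqref{eq:geom}, we have for every
  \(\Phi \geq 0\)
  \begin{equation}
    \label{eq:sum}
    \bE\, \Phi(t) \leq H \sum_{n \geq 0} q^n \int \Phi(\tau_n) \, d\mu .
  \end{equation}

  (a) By invariance of \(\mu\),
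  \(\mu(\tau_n \geq u) \leq n\, \mu(\tau \geq u/n) \leq C_0 n^{1+\beta} u^{-\beta}\)
  for \(n \geq 1\). Thus
  \(\bP(t \geq u) \leq H C_0 u^{-\beta} \sum_n n^{1+\beta} q^n\).

  (b) By invariance and Minkowski's inequality,
  \(\int \tau_n^\beta \, d\mu \leq C_0 n^\beta\). Thus
  \(\bE\, t^\beta \leq H C_0 \sum_n n^\beta q^n\).

  (c) Let \(w = e^{A_0 \tau^\gamma/2}\).
  Integrating \(\zeta(y_a) \leq e^K \zeta(x_a)\) over \(x\) gives
  \(\zeta(y_a) \leq e^K \mu(a)\). Since \(w\) is constant on each \(a\),
  \[
    1 \leq Pw \leq e^K \int w \, d\mu \leq D,
    \qquad \text{where } D = e^K C_0 \sum_{k \geq 1} e^{-A_0 k^\gamma/2} .
  \]
  Put \(\eps = 1/(DH) \leq 1\) and \(A = \eps A_0/2\). By concavity,
  \(e^{A\tau^\gamma} = w^\eps \leq 1 + \eps w\), so
  \(P(e^{A \tau^\gamma}) \leq 1 + 1/H\).
  As \(\tau_{n+1}^\gamma \leq \tau^\gamma + \tau_n^\gamma \circ F\),
  \[
    \int e^{A \tau_{n+1}^\gamma} \, d\mu
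    \leq \int P(e^{A\tau^\gamma}) \, e^{A \tau_n^\gamma} \, d\mu
    \leq (1+1/H) \int e^{A \tau_n^\gamma} \, d\mu .
  \]
  Now \eqref{eq:sum} gives
  \(\bE\, e^{A t^\gamma} \leq H \sum_{n \geq 0} (1-H^{-2})^n = H^3\), and so
  \(\bP(t \geq u) \leq H^3 e^{-A u^\gamma}\).

  The series defining the constants converge locally uniformly in the parameters,
  which gives the continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbits}}
\label{sec:orbits}

Draw \(z\) from \(\varkappa\), then \(x\) from \(\rho_z\), and put
\(y = T^{r(z)} x\). Then \(x\) has law \(\rho\), and \(y\) has law
\(\nu = \int_E T_*^{r(z)} \rho_z \, d\varkappa(z)\).
Inequality~\eqref{eq:mix} holds for each \(T_*^{r(z)} \rho_z\), so by integration
it holds for \(\nu\). Hence \(\nu\) has a density \(\phi\), and
\(|P^n \phi - 1|_\infty \leq e^R \theta^n\) for all \(n \geq 0\).

Apply Lemma~\ref{lem:stop} with \(L = e^R/(1-\theta)\), so that \(H\) is a
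continuous function of \(\lambda\), \(K\) and \(R\). Set
\[
  S = r(z) + \tau_N(y).
\]
Then \(S\) is almost surely finite and \(T^S x = F^N y\) has law \(\mu\).
By Proposition~\ref{prop:tails} and Remark~\ref{rmk:sum}, \(S\) satisfies
whichever tail bound is assumed for \(\tau\) and \(r\).
Let \(\hrho\) be the law of \((x, T^S x)\). Since \(s(x, T^S x) \leq S\),
the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:sums}}

For \(j = 1,2\), take \(x\) and \(S\) from Subsection~\ref{sec:orbits} with
\(\rho = \rho_j\). Put \(X^j_n = v_n(x)\) and \(V^j_n = v_n(T^S x)\).
These are copies of \((v_n,\rho_j)\) and \((v_n,\mu)\), and
\[
  |X^j_n - V^j_n| = |v_S(x) - v_S(T^n x)| \leq 2 |v|_\infty S
  \qquad \text{for all } n .
\]
So \(Z_j = \sup_n |X^j_n - V^j_n|\) is almost surely finite.
It inherits the tail bound of \(S\), by Remark~\ref{rmk:sum} with
\(c = 1 + 2|v|_\infty\).

The processes \(V^1\) and \(V^2\) have the same law on the Polish space
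\((\bR^p)^{\bN_0}\). By Lemma~\ref{lem:join}, we can realize the two pairs
\((X^j,V^j)\) on one probability space with \(V^1 = V^2\).
Then \(Z \leq Z_1 + Z_2\), and Remark~\ref{rmk:sum} completes the proof. \qed

\appendix

\section{Joining of couplings}

For completeness we include the standard gluing lemma
(compare \cite[Lemma~A.1]{BP79}).

\begin{lemma}
  \label{lem:join}
  Let \((X^1,V^1)\) and \((X^2,V^2)\) be pairs of random elements of Polish spaces,
  where \(V^1\) and \(V^2\) have the same law \(\pi\).
  The two pairs can be realized on one probability space so that \(V^1 = V^2\).
\end{lemma}

\begin{proof}
  Let \(p_j(w, \cdot)\) be a regular conditional distribution of \(X^j\) given
  \(V^j = w\). The measure \(\pi(dw)\, p_1(w,dx_1)\, p_2(w,dx_2)\) has the
  required marginals on \((x_1,w)\) and \((x_2,w)\).
\end{proof}

\end{document}
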